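\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Mimicking conditionally Gaussian processes\\ and the Cantelli conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a discrete-time counterpart of Gy\"ongy's mimicking theorem. A process in $\R^d$ with conditionally Gaussian increments and random volatility has exactly the marginal distributions of a Markov chain with Gaussian increments, whose volatility is an entire function of the state. We assume that the volatility is bounded above and below, and impose a non-degeneracy condition that cannot be dropped. The mimicking volatility can be taken non-constant even when the original one is constant. In particular, there is a non-constant entire function $\varphi$, positive and bounded on the real line, such that $X+\varphi(X)Y$ is Gaussian for independent standard normal $X$ and $Y$. This disproves the Cantelli conjecture for continuous functions, the case left open by Kleptsyn and Kurtzmann. We also prove that the conjecture is true for real-analytic functions with limits at $\pm\infty$. Examples include Brownian motion, the Black--Scholes model and stochastic volatility models with leverage.
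\end{abstract}

\section{Introduction}

The marginals of a martingale, that is, its one-dimensional distributions, leave much of its law undetermined. Kellerer \cite{Kel72} characterised the families of laws on the line that are the marginals of a Markov martingale, and many constructions are now available (see \cite{MadYor02,HPRY11}, and \cite{PRS22} for higher dimensions). A process is said to mimic another if the two have the same marginals.

Hamza and Klebaner \cite{HamKle07} mimicked Brownian motion by Markov martingales whose transition functions are mixtures of Gaussian laws. Fan, Hamza and Klebaner \cite{FHK15} extended this randomisation of the transition function to self-similar Markov martingales. Continuous mimics of Brownian motion were given in \cite{Alb08,BLPS24}. The theorem of Gy\"ongy \cite{Gyo86}, extended by Brunick and Shreve \cite{BruShr13}, goes the other way and removes randomisation. It says that an It\^o process $X$ with instantaneous covariance $\Sigma_t$ is mimicked by a solution of the stochastic differential equation with covariance $\E[\Sigma_t\mid X_t=x]$.

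We ask whether randomisation can be removed from a step of finite length. Let $\Sigma$ be a random variance and let $Y$ be standard normal and independent of $(X,\Sigma)$. Is there a function $\varphi$ such that
\begin{equation}\label{E:Question}
X+\varphi(X)Y\eqd X+\Sigma^{1/2}Y\,?
\end{equation}
Gy\"ongy's formula does not work here, since the choice $\varphi(X)^2=\E[\Sigma\mid X]$ lowers the fourth moment by $3\E[\operatorname{Var}(\Sigma\mid X)]$.

The case where $\Sigma$ is constant and $X$ is standard normal goes back to 1918. Cantelli \cite{Can18} asked whether $X+\varphi(X)Y$ can be Gaussian for a non-constant $\varphi\ge0$, and the assertion that it cannot became known as the Cantelli conjecture (see \cite{DRVY02,KleKur15} for its history). Kleptsyn and Kurtzmann \cite{KleKur15} found a counterexample through the Skorokhod embedding problem. Their function is built on a Cantor set and is discontinuous. They left open the case of continuous $\varphi$, and we know of no later solution.

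Our main result, Theorem \ref{T:Main}, solves \eqref{E:Question} in every dimension, for matrix-valued $\Sigma$, with a function $\varphi$ that is \emph{entire and non-constant}. We assume that $X$ has no atoms, that $\Sigma$ is bounded above and below, and that the conditional law of $X$ given $\Sigma$ has a Gaussian lower bound. This gives a mimicking theorem in discrete time (Corollary \ref{C:Chain}). It also shows that the Cantelli conjecture is false for continuous functions, and even for entire ones (Corollary \ref{C:Cantelli}). Analytic counterexamples have to oscillate at infinity: by Theorem \ref{T:Rigid}, the conjecture is true for real-analytic functions that have limits at $\pm\infty$.

These questions have a direct meaning in option pricing, where the call prices of one maturity carry the same information as one marginal of the stock. In continuous time, Dupire's formula \cite{Dup94} recovers a unique local volatility from call prices. Suppose instead that the volatility is reset only at given dates, as a function of the current stock price, as it is in an Euler scheme. Our results show that such a model can still reproduce exactly the call prices of a stochastic volatility model at those dates. They also show that uniqueness is lost, even for Black--Scholes prices and analytic volatility functions.

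We use the following notation. The space of real symmetric $d\times d$ matrices is $\Sym$, with the operator norm $|\cdot|$ and the order of quadratic forms. Closed balls are written $B(y,r)$, and $B_r=B(0,r)\subset\R^d$. The density of $N(0,sI)$ is $\gamma_s$, and densities are identified with measures. A map $\R^d\to\Sym$ is called entire if its entries extend to entire functions on $\C^d$. We fix a linear map $b:\Sym\to\R^d$ and put
\[
\psi(A,\xi)=\ii\,\xi\cdot b(A)-\tfrac12\,\xi\cdot A\xi,\qquad A\in\Sym,\ \xi\in\R^d .
\]
For $A\ge0$, $\e^{\psi(A,\cdot)}$ is the characteristic function of $N(b(A),A)$. The choice $b=0$ corresponds to martingales, and $b(A)=-\frac12(A_{11},\dots,A_{dd})$ to logarithms of martingales.

The scheme of Section \ref{S:Scheme} first randomises the volatility further, over a range that widens with $|x|$. It then removes the randomisation on larger and larger balls, and each time cancels the error exactly by using the randomness left outside the ball. Section \ref{S:Properties} contains the rigidity results and Section \ref{S:Examples} the examples.

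Several ingredients are borrowed. Stopped Brownian motion was applied to Cantelli's problem in \cite{KleKur15}. Removal of randomisation under finitely many constraints is due to Dvoretzky, Wald and Wolfowitz \cite{DWW51}. The cancellation rests on Jones's fundamental solution of the heat equation \cite{Jon77}, used as in Littman's approach to null controllability \cite{Lit78}. The passage to entire functions follows Carleman \cite{Car27} and Whitney \cite{Whi34}.

\section{Mimicking scheme}\label{S:Scheme}

Let $X$ be a random vector in $\R^d$ whose law $\mu$ has no atoms. Let $\Sigma$ be a random element of $\Sym$ with $\lambda I\le\Sigma\le\Lambda I$, for constants $0<\lambda\le\Lambda$. We assume that there are $s>0$ and a Borel function $c:\Sym\to(0,1]$ such that, almost surely,
\begin{equation}\tag{H}\label{E:H}
\PP(X\in\dd x\mid\Sigma)\ge c(\Sigma)\gamma_s(x)\,\dd x .
\end{equation}
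Write $\nu$ for the law of $(X,\Sigma)$ and $\mathcal S$ for the support of the law of $\Sigma$. By \eqref{E:H}, $\nu\ge\gamma_s\otimes\kappa$ for a finite measure $\kappa$ whose support is $\mathcal S$.

Let $m$ be a finite signed measure on $\R^d\times\Sym$, carried by a set on which the matrix coordinate is bounded. Define
\[
\widehat m(\xi)=\int\e^{\ii\xi\cdot x+\psi(A,\xi)}\,m(\dd x,\dd A),\qquad\xi\in\R^d,
\]
and let $\overline m$ be the image of $m$ under $(x,A)\mapsto(x,0)$. Measures on $\R^d$ are regarded as measures on $\R^d\times\{0\}$. We call $m$ \emph{null} if $\widehat m=0$ and $\overline m=0$. Since $\psi$ is linear in $A$, we have $\widehat{m*m'}=\widehat m\,\widehat{m'}$. Also $\overline{m*m'}=\overline m*\overline{m'}$. Hence $m*m'$ is null whenever $m$ is.

If $Y$ is standard normal and independent of $(X,\Sigma)$, then $\widehat\nu$ is the characteristic function of $X+b(\Sigma)+\Sigma^{1/2}Y$. Our task is therefore to find a null measure $m$ such that $\nu+m$ is a probability measure carried by a graph.

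We start with two families of null measures. Fix $\ell>0$. For a positive definite $A$, let $Z^A_t=tb(A)+A^{1/2}Z_t$, where $Z$ is a standard Brownian motion in $\R^d$, and let $\rho_A=1\wedge\inf\{t:|Z^A_t|=\ell\}$. Let $\pi_A$ be the law of $(Z^A_{\rho_A},-\rho_AA)$, and define measures on $\R^d$ by
\[
U_A(\dd x)=\int_0^1\PP(Z^A_t\in\dd x,\ t<\rho_A)\,\dd t,\qquad
G_A(\dd x)=\int_0^1\PP(Z^A_t\in\dd x)\,\dd t .
\]
Both $U_A$ and $\overline\pi_A$ are carried by $B_\ell$. The mass of $U_A$ is $\E[\rho_A]$, which is bounded away from zero when $A$ stays bounded. Also $\PP(\rho_A=1)>0$.

\begin{lemma}\label{L:Null}
For $A$ positive definite and $\eta>0$, the following measures are null:
\begin{align}
m_A&=\eta\,(\delta_{(0,A)}-\delta_{(0,0)})*U_{\eta A}+(\pi_{\eta A}-\overline\pi_{\eta A})*G_A,\label{E:Up}\\
m'_A&=\eta\,(\pi_A-\overline\pi_A)*U_{\eta A}-(\pi_{\eta A}-\overline\pi_{\eta A})*U_A.\label{E:Down}
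\end{align}
\end{lemma}

\begin{proof}
Each bracket is annihilated by $m\mapsto\overline m$. Optional stopping of the martingale $\exp(\ii\xi\cdot Z^A_t-t\psi(A,\xi))$ gives $\widehat\pi_A=1$. Dynkin's formula gives $\E[\exp(\ii\xi\cdot Z^A_{\rho_A})]=1+\psi(A,\xi)\widehat U_A(\xi)$. So the transform of $\pi_A-\overline\pi_A$ is $-\psi(A,\cdot)\widehat U_A$. The transform of $\delta_{(0,A)}-\delta_{(0,0)}$ is $\e^{\psi(A,\cdot)}-1=\psi(A,\cdot)\widehat G_A$. Since $\psi(\eta A,\cdot)=\eta\psi(A,\cdot)$, the transforms of \eqref{E:Up} and \eqref{E:Down} vanish.
\end{proof}

We use \eqref{E:Up} to create mass at larger covariances and \eqref{E:Down} to create mass at smaller ones. Fix $0<\varepsilon<\min(\lambda,s)$. For $0<a\le\varepsilon$ let
\[
O_a=\{A\in\Sym:(\lambda-a)I<A<A'+aI\text{ for some }A'\in\mathcal S\}.
\]
This is a bounded open set of positive definite matrices, and it contains $\mathcal S$. It is star-shaped about $\lambda I$, being a union of convex sets that contain this point. As $\mathcal S$ is compact,
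\begin{equation}\label{E:Widen}
\operatorname{cl}O_a+\{\Delta\in\Sym:|\Delta|\le\delta\}\subset O_{a'}\qquad\text{if }a+\delta<a'\le\varepsilon .
\end{equation}
Let $r(u)=\varepsilon(1+u)/(2+u)$, which increases strictly from $\varepsilon/2$ to $\varepsilon$ on $[0,\infty)$. Consider the open set
\[
W=\{(x,A):A\in O_{r(|x|)}\}.
\]
We say that a measure \emph{fills} an open set if it dominates a positive multiple of Lebesgue measure on every compact subset of that set.

\begin{proposition}\label{P:Fill}
There is a probability measure $\nu_0$, carried by $W$, such that $\nu_0-\nu$ is null and $\nu_0$ fills $W$. It can be chosen arbitrarily close to $\nu$ in total variation.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of probability measures $\nu'$ carried by $W$ for which $\nu'-\nu$ is null. It contains $\nu$ and is stable under countable convex combinations. Call a point \emph{reached} if some member of $\mathcal C$ dominates a positive multiple of Lebesgue measure on a neighbourhood of it. It suffices to show that every point of $W$ is reached. Indeed, countably many of these neighbourhoods then cover $W$, and we can mix the corresponding measures with $\nu$, giving $\nu$ a weight close to one.

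Let $(y,A_0)\in W$. Choose $A'\in\mathcal S$ and $0<a<r(|y|)$ such that
\[
(\lambda-a)I<A_0<A_1:=A'+aI .
\]
The segment from $(y,A_0)$ to $(y,A_1)$ lies in $W$.

We first show that $(y,A_1)$ is reached. Let $V\subset\{0<A<\varepsilon I\}$ be a small ball about $aI$. Let $\kappa'$ be the restriction of $\kappa$ to a small ball about $A'$, and let $g$ be the indicator of $B(y,2\ell)$. With $\eta=1/2$ in \eqref{E:Up}, the measure
\[
m=(g\otimes\kappa')*\int_Vm_A\,\dd A
\]
is null. It equals $m_1+m_2-m_3$, where
\begin{gather*}
m_1=\frac12\int_V(g*U_{A/2})\otimes(\kappa'*\delta_A)\,\dd A,\qquad
m_2=\int_V(g\otimes\kappa')*\pi_{A/2}*G_A\,\dd A,\\
m_3=\int_V\Bigl(\tfrac12\,g*U_{A/2}+g*\overline\pi_{A/2}*G_A\Bigr)\otimes\kappa'\,\dd A
\end{gather*}
are positive measures.

If $\ell$ and the two balls are small, then $m_1$ is carried by a small neighbourhood of $(y,A_1)$, and hence by $W$. On $B(y,\ell)$ we have $g*U_{A/2}=\E[\rho_{A/2}]$, which is bounded below for $A\in V$. The measure $\int_V\kappa'*\delta_A\,\dd A$ has density $\kappa'(\,\cdot-V)$, which is bounded below near $A_1$ because $A'$ is in the support of $\kappa$. So $m_1$ dominates a positive multiple of Lebesgue measure near $(y,A_1)$.

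Under $m_2$, the matrix coordinate has the form $A''-tA/2$ with $A''\in\mathcal S$, $A\in V$ and $t\in[0,1]$. It belongs to $O_{\varepsilon/2}$, so $m_2$ is carried by $W$.

The functions $g*U_{A/2}$ and $g*\overline\pi_{A/2}$ are at most $1$ and vanish outside a fixed ball $B_L$. Since $A<\varepsilon I$ and $\varepsilon<s$,
\[
(g*\overline\pi_{A/2}*G_A)(x)\le\sup_{t\le1}\PP(|Z^A_t|\ge|x|-L)\le C\gamma_s(x),
\]
uniformly in $A\in V$. Hence $m_3\le C'\gamma_s\otimes\kappa\le C'\nu$ for some $C'>0$. It follows that $\nu'=\nu+m/C'$ belongs to $\mathcal C$ and dominates $m_1/C'$. Thus $\nu'$ dominates a positive multiple of Lebesgue measure on some neighbourhood $\mathcal N$ of $(y,A_1)$.

We now show that $(y,A_0)$ is reached. Take $A=A_1-A_0$ in \eqref{E:Down}, with new small values of $\ell$ and $\eta$. Let $g'$ be the indicator of $B(y,3\ell)\times B(A_1,\ell)$. The null measure $g'*m'_A$ is carried by a small neighbourhood of the segment above, and hence by $W$. Its two negative terms come from $\eta\,g'*\overline\pi_A*U_{\eta A}$ and $g'*\pi_{\eta A}*U_A$. They have bounded densities, and are carried by $\mathcal N$ when $\ell$ and $\eta$ are small. So their sum is at most $C''\nu'$ for some $C''>0$. The positive term $\eta\,g'*\pi_A*U_{\eta A}$ has density at least $\eta\,\PP(\rho_A=1)\E[\rho_{\eta A}]>0$ on $B(y,\ell)\times B(A_0,\ell)$. Therefore $\nu'+g'*m'_A/C''$ belongs to $\mathcal C$, and $(y,A_0)$ is reached.
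\end{proof}

The next proposition moves an error from a ball to a surrounding annulus. An error that is small only in the weak topology becomes small in the uniform norm, at the price of an arbitrarily small enlargement of the range of covariances.

\begin{proposition}\label{P:Transfer}
Let $R,\delta>0$, let $\mathcal K\subset\Sym$ be compact, and put
\[
\mathcal A=\{y:R+1\le|y|\le R+2\}\times\bigl(\mathcal K+\{|\Delta|\le\delta\}\bigr).
\]
To each finite signed measure $m$ on $B_R\times\mathcal K$ with $\overline m=0$ one can associate a continuous function $Tm$ on $\R^d\times\Sym$, vanishing outside $\mathcal A$, such that $m-Tm$ is null. If $m_n\to0$ weakly, with bounded total variation, then $Tm_n\to0$ uniformly.
\end{proposition}

\begin{proof}
For $A$ positive definite, let
\[
H_A=\partial_t+b(A)\cdot\nabla_y-\frac12\sum_{i,j}A_{ij}\partial_{y_i}\partial_{y_j},
\]
and let $K_A$ be the fundamental solution given by Lemma \ref{L:Jones}. It vanishes unless $0<t<1$. Take a smooth function $\chi$ equal to $1$ on $B_{R+1}$ and supported in $B_{R+2}$. For $x\in B_R$,
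\begin{equation}\label{E:Commutator}
H_A\bigl[\chi(y)K_A(t,y-x)\bigr]=\delta_{(0,x)}-f_A(x;t,y).
\end{equation}
Every term of $f_A$ contains a derivative of $\chi$. Hence $f_A$ vanishes unless $0<t<1$ and $R+1\le|y|\le R+2$. Since $y\ne x$ on this annulus, $f_A$ is smooth in $(A,x,t,y)$.

The bracket in \eqref{E:Commutator} has compact support, and the formal transpose of $H_A$ annihilates $\exp(\ii\xi\cdot y-t\psi(A,\xi))$. Testing \eqref{E:Commutator} against this function gives
\begin{equation}\label{E:Ray}
\int_0^1\!\!\int\e^{\ii\xi\cdot y+\psi(-tA,\xi)}f_A(x;t,y)\,\dd y\,\dd t=\e^{\ii\xi\cdot x}.
\end{equation}
Let $w$ be a continuous probability density on $\Sym$ with compact support in $\{0<A<\delta I\}$. With $N=\dim\Sym$, put
\[
F(x;y,\Delta)=\int_0^1t^{-N}w(-\Delta/t)\,f_{-\Delta/t}(x;t,y)\,\dd t ,
\]
the integrand being zero where $w$ vanishes. As $f_A$ is smooth and vanishes for $t\le0$, it is $O(t^N)$, uniformly in $x$, $y$ and $A\in\operatorname{supp}w$. By dominated convergence, $F$ is continuous. It vanishes unless $y$ is in the annulus and $|\Delta|\le\delta$. Integrating \eqref{E:Ray} against $w(A)\,\dd A$ and substituting $\Delta=-tA$, we obtain
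\begin{equation}\label{E:Reproduce}
\iint\e^{\ii\xi\cdot y+\psi(\Delta,\xi)}F(x;y,\Delta)\,\dd y\,\dd\Delta=\e^{\ii\xi\cdot x},\qquad x\in B_R .
\end{equation}

Define
\[
Tm(y,A)=\int F(x;y,A-A')\,m(\dd x,\dd A').
\]
This function is continuous and vanishes outside $\mathcal A$. By \eqref{E:Reproduce}, $\widehat{Tm}=\widehat m$. The integral $\int F(x;y,A-A')\,\dd A$ does not depend on $A'$, so $\overline m=0$ implies $\overline{Tm}=0$. Finally, the functions $(x,A')\mapsto F(x;y,A-A')$, indexed by $(y,A)$, are uniformly bounded and equicontinuous on $B_R\times\mathcal K$. The last assertion then follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{theorem}\label{T:Main}
Let $X$ be a random vector in $\R^d$ without atoms, and let $\Sigma$ be a random symmetric matrix with $\lambda I\le\Sigma\le\Lambda I$, where $\lambda>0$. Assume \eqref{E:H}, and let $Y$ be standard normal in $\R^d$ and independent of $(X,\Sigma)$. For every $\varepsilon\in(0,\lambda)$ there is a non-constant entire map $\varphi:\R^d\to\Sym$, with positive definite values, such that
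\[
(\lambda-\varepsilon)I\le\varphi(x)^2\le(\Lambda+\varepsilon)I,\qquad x\in\R^d,
\]
and
\[
X+b\bigl(\varphi(X)^2\bigr)+\varphi(X)Y\eqd X+b(\Sigma)+\Sigma^{1/2}Y .
\]
Moreover, the law of $(X,\varphi(X)^2)$ can be taken in any given weak neighbourhood of the law of $(X,\Sigma)$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<s$. Let $\nu_0$ be given by Proposition \ref{P:Fill}. Let $\operatorname{dist}$ be the Prokhorov distance, and fix $\eta>0$. We construct, for $k\ge0$, probability measures $\nu_k$ and entire maps $\varphi_k$ with the following properties.
\begin{itemize}
\item[(a)] The measure $\nu_k-\nu$ is null.
\item[(b)] For $x\in B_k$, the matrix $\varphi_k(x)$ is positive definite and $\varphi_k(x)^2\in O_{r(k)}$. The restriction of $\nu_k$ to $\{|x|\le k\}$ is the image of $\mu|_{B_k}$ under $x\mapsto(x,\varphi_k(x)^2)$.
\item[(c)] The restriction of $\nu_k$ to $\{|x|>k\}$ is carried by $W$ and fills $W\cap\{|x|>k\}$.
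\end{itemize}
They will also satisfy
\begin{equation}\label{E:Summable}
\operatorname{dist}(\nu_{k+1},\nu_k)\le2^{-k-1}\eta\quad(k\ge0),\qquad
\sup_{z\in\C^d,\ |z|\le k/3}|\varphi_{k+1}(z)-\varphi_k(z)|\le2^{-k}\quad(k\ge1).
\end{equation}
Since $\mu(\{0\})=0$, properties (a)--(c) hold for $k=0$ with $\varphi_0=\sqrt\lambda\,I$.

Suppose that $\nu_k$ and $\varphi_k$ have been constructed. Put $O=O_{r(k+1)}$, and let $\nu_k'$ be the restriction of $\nu_k$ to $\{|x|\le k+1\}$. It is carried by $B_{k+1}\times O$ and its first marginal is $\mu|_{B_{k+1}}$. By Lemma \ref{L:Graph}, there are continuous maps $\Psi_n:B_{k+1}\to O$, equal to $\varphi_k^2$ on $B_k$, such that the images of $\mu|_{B_{k+1}}$ under $x\mapsto(x,\Psi_n(x))$ converge weakly to $\nu'_k$.

Extend $g_n=\Psi_n^{1/2}-\varphi_k$ to a continuous $\Sym$-valued function on $\R^d$ with compact support. It vanishes on $B_k$. The map $\varphi_k+g_n*\gamma_h$ is entire, and converges to $\Psi_n^{1/2}$ uniformly on $B_{k+1}$ as $h\downarrow0$. For $z=u+\ii v$ with $|z|\le k/3$, and for real $y$ with $|y|\ge k$,
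\[
|\gamma_h(z-y)|=(2\pi h)^{-d/2}\e^{-(|u-y|^2-|v|^2)/(2h)}\le(2\pi h)^{-d/2}\e^{-k^2/(6h)} .
\]
So, if $k\ge1$, then $g_n*\gamma_h\to0$ uniformly on $\{|z|\le k/3\}$. We can therefore choose $h_n$ so small that $\varphi_{k,n}=\varphi_k+g_n*\gamma_{h_n}$ satisfies the bound required of $\varphi_{k+1}$ in \eqref{E:Summable}, and that on $B_{k+1}$ it is positive definite, with $\varphi_{k,n}^2\in O$ and $|\varphi_{k,n}^2-\Psi_n|\le1/n$.

Let $m_n$ be the image of $\mu|_{B_{k+1}}$ under $x\mapsto(x,\varphi_{k,n}(x)^2)$, minus $\nu_k'$. Then $\overline m_n=0$, the total variation of $m_n$ is at most $2$, and $m_n\to0$ weakly. Apply Proposition \ref{P:Transfer} with
\[
R=k+1,\qquad\mathcal K=\operatorname{cl}O,\qquad0<\delta<r(k+2)-r(k+1).
\]
The set $\mathcal A$ does not depend on $n$. By \eqref{E:Widen}, it is a compact subset of $W\cap\{|x|>k+1\}$. By (c), $\nu_k$ dominates $c_0$ times Lebesgue measure on $\mathcal A$, for some $c_0>0$. For large $n$ we have $|Tm_n|\le c_0/2$, and then
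\[
\nu_{k+1}=\nu_k+m_n-Tm_n,\qquad\varphi_{k+1}=\varphi_{k,n}
\]
define a probability measure and an entire map satisfying (a)--(c). Since $m_n-Tm_n\to0$ weakly, the first bound in \eqref{E:Summable} also holds for large $n$. This completes the induction.

By \eqref{E:Summable}, $\varphi_k$ converges locally uniformly on $\C^d$ to an entire map $\varphi$. By (b), its values on $\R^d$ are positive definite and satisfy the stated bounds. We have $\nu_k(|x|>k)=\mu(|x|>k)\to0$, so (b) shows that $\nu_k$ converges weakly to the law $\nu_\infty$ of $(X,\varphi(X)^2)$. The matrix coordinates are uniformly bounded, and hence $\widehat\nu_\infty=\lim\widehat\nu_k=\widehat\nu$. This is the required identity in law.

Finally, $\operatorname{dist}(\nu_\infty,\nu_0)\le\eta$, and $\nu_0$ is as close to $\nu$ as we wish. The trace of the matrix coordinate has positive variance under $\nu_0$, because $\nu_0$ fills $W$. If $\eta$ is small, the same is true under $\nu_\infty$, and $\varphi$ is not constant.
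\end{proof}

\begin{remark}\label{R:H}
Condition \eqref{E:H} holds if $X=X'+G$, where $G$ is a centred non-degenerate Gaussian vector independent of $(X',\Sigma)$. Indeed, let $2s$ be the smallest eigenvalue of the covariance of $G$. The density of $G$ at $x-x'$ is at least a constant times $\gamma_s(x)\gamma_s(x')$. So we can take $c(\Sigma)$ proportional to $\E[\gamma_s(X')\mid\Sigma]$.
\end{remark}

\begin{corollary}\label{C:Chain}
Let
\[
X_{n+1}=X_n+b(\Sigma_n)+\Sigma_n^{1/2}Y_{n+1},\qquad n\ge0,
\]
where $Y_{n+1}$ is standard normal and independent of $(X_n,\Sigma_n)$, and each $\Sigma_n$ takes values in a compact set of positive definite matrices. Suppose that $X_0$ and $\Sigma_0$ are deterministic and that $(X_n,\Sigma_n)$ satisfies \eqref{E:H} for each $n\ge1$. Then there are entire maps $\varphi_n$, each bounded and uniformly positive definite on $\R^d$, such that the Markov chain
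\[
M_0=X_0,\qquad M_{n+1}=M_n+b\bigl(\varphi_n(M_n)^2\bigr)+\varphi_n(M_n)Y'_{n+1},
\]
driven by independent standard normal vectors $Y'_n$, satisfies $M_n\eqd X_n$ for every $n$. For $n\ge1$, the map $\varphi_n$ can be taken non-constant.
\end{corollary}

\begin{proof}
Take $\varphi_0=\Sigma_0^{1/2}$. For $n\ge1$, $X_n$ has a density, and Theorem \ref{T:Main} applied to $(X_n,\Sigma_n)$ provides $\varphi_n$. The claim follows by induction on $n$.
\end{proof}

\begin{corollary}\label{C:Cantelli}
Let $X$ and $Y$ be independent standard normal random variables, and let $0<\varepsilon<c$. There is a non-constant entire function $\varphi:\R\to[c-\varepsilon,c+\varepsilon]$ such that $X+\varphi(X)Y$ has law $N(0,1+c^2)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:Main} with $d=1$, $b=0$ and $\Sigma=\lambda=\Lambda=c^2$.
\end{proof}

\section{Properties}\label{S:Properties}

We now examine what an analytic counterexample to the Cantelli conjecture must look like, and the role of condition \eqref{E:H}. In this section $d=1$, $b=0$, and $Y$ is standard normal and independent of $X$.

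\begin{theorem}\label{T:Rigid}
Let $X$ be standard normal. Let $\varphi:\R\to\R$ be real-analytic and have limits, finite or not, at $+\infty$ and at $-\infty$. If $X+\varphi(X)Y$ is Gaussian, then $\varphi$ is constant.
\end{theorem}

\begin{proof}
The Gaussian law in question is $N(0,1+c^2)$, where $c^2=\E[\varphi(X)^2]$. Put $\tau=1+c^2-\varphi^2$. Then
\begin{equation}\label{E:Laplace}
\int\e^{ux-u^2\tau(x)/2}\gamma_1(x)\,\dd x=1,\qquad u\in\R .
\end{equation}
Letting $u\to\infty$ shows that $\tau\ge0$. So $\tau$ is bounded, and \eqref{E:Laplace} holds for all $u\in\C$.

\emph{Step 1: both limits of $\varphi^2$ are at least $c^2$.} Otherwise, by symmetry, we may assume that $\tau\ge1+\delta$ on $[L,\infty)$, for some $\delta,L>0$. As $u\to+\infty$, the contributions of $(-\infty,0]$ and $[L,\infty)$ to \eqref{E:Laplace} tend to $0$. For the interval $[0,L]$ there are three cases.

If $\tau(x)\ge ax^2$ on $[0,L]$ for some $a>0$, its contribution is $O(1/u)$. If $\tau(x_1)=0$ for some $x_1>0$, then $\tau(x)=O((x-x_1)^2)$, and the set $\{|x-x_1|\le1/u\}$ contributes at least a constant times $\e^{ux_1}/u$. In the remaining case $\tau(x)=O(x^4)$ at $0$, and $[u^{-1/2},2u^{-1/2}]$ contributes at least a constant times $u^{-1/2}\e^{\sqrt u}$. Each case contradicts \eqref{E:Laplace}.

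\emph{Step 2: localisation at a minimum.} Suppose that $\varphi$ is not constant. Then $\inf\varphi^2<c^2$, so by Step 1 the function $\varphi^2$ has a smallest global minimiser $x_0$. Put
\[
S(x)=\tfrac12\bigl(\varphi(x_0+x)^2-\varphi(x_0)^2\bigr),\qquad g(x)=\gamma_1(x_0+x).
\]
Then $S\ge0$, and $S(x)=ax^{2m}(1+O(x))$ at $0$, with $a>0$ and an integer $m\ge1$. Taking $u=\ii\xi$ in \eqref{E:Laplace} gives
\begin{equation}\label{E:Fourier}
\int_\R\e^{\ii\xi x-\xi^2S(x)}g(x)\,\dd x=\e^{-\ii\xi x_0-\xi^2\tau(x_0)/2},\qquad\xi\in\C,
\end{equation}
where $\tau(x_0)>1$. Choose $\delta>0$ such that $S$ is holomorphic near the disc $\{|x|\le\delta\}$ and $|S(x)-ax^{2m}|\le a|x|^{2m}/10$ there. For $\theta\in\R$, let
\[
J_\theta(\xi)=\int_{\e^{-\ii\theta/m}[-\delta,\delta]}\e^{\ii\xi x-\xi^2S(x)}g(x)\,\dd x .
\]
This is an entire function of $\xi$. Below, $c_1$ denotes a positive constant that may change from line to line.

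Let $\xi=R\e^{\ii\alpha}$ with $|\alpha-\theta|\le\pi/8$. On the segment of integration,
\begin{equation}\label{E:Sector}
\operatorname{Re}\bigl(\xi^2S(x)\bigr)\ge\tfrac12aR^2|x|^{2m}.
\end{equation}
Since $\sup_{t\ge0}(Rt-aR^2t^{2m}/2)=o(R)$, we have, uniformly in such $\alpha$,
\begin{equation}\label{E:Growth}
|J_\theta(\xi)|\le\e^{o(R)},\qquad R\to\infty .
\end{equation}
If also $|\alpha-\theta'|\le\pi/8$, then by Cauchy's theorem $J_\theta(\xi)-J_{\theta'}(\xi)$ is an integral over two arcs of the circle $\{|x|=\delta\}$, on which \eqref{E:Sector} holds. Hence
\begin{equation}\label{E:Overlap}
J_\theta(\xi)-J_{\theta'}(\xi)=O(\e^{-c_1R^2}).
\end{equation}

\emph{Step 3: exponential decay in every direction.} Call $\theta$ \emph{good} if $J_\theta(R\zeta)=O(\e^{-c_1R})$ uniformly for $\zeta$ in some disc centred at $\e^{\ii\theta}$. We claim that every real $\theta$ is good.

By Step 1 and the choice of $x_0$, we have $S\ge\delta'>0$ on $(-\infty,-\delta]$. Take $\alpha_0>0$ small and $\arg\xi\in[\alpha_0,3\alpha_0]$. In \eqref{E:Fourier}, the integral over $[\delta,\infty)$ has modulus at most $\e^{-\delta\operatorname{Im}\xi}$. The integral over $(-\infty,-\delta]$ has modulus at most
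\[
\exp\bigl(x_0\operatorname{Im}\xi+\tfrac12(\operatorname{Im}\xi)^2-\delta'\operatorname{Re}(\xi^2)\bigr).
\]
For small $\alpha_0$, this and the right-hand side of \eqref{E:Fourier} are $O(\e^{-c_1|\xi|^2})$. So $J_0(\xi)=O(\e^{-c_1|\xi|})$ in this sector, and $2\alpha_0$ is good by \eqref{E:Overlap}.

Now let $\theta$ be good. By \eqref{E:Growth}, $|J_\theta(R\zeta)|\le\e^{o(R)}$ for $|\zeta-\e^{\ii\theta}|\le1/3$. Hadamard's three-circles theorem then gives $J_\theta(R\zeta)=O(\e^{-c_1R})$ for $|\zeta-\e^{\ii\theta}|\le1/4$. By \eqref{E:Overlap}, every $\theta'$ with $|\theta'-\theta|\le1/8$ is good. The claim follows.

\emph{Step 4: a direction that is not good.} If $m=1$, dominated convergence gives
\[
RJ_0(R)\to g(0)\int_\R\e^{\ii z-az^2}\,\dd z\ne0,
\]
so $0$ is not good. If $m\ge2$, take $\theta=\pi m/(2m-2)$ and $h=R^{-1/(2m-1)}$, and substitute $x=-\e^{-\ii\theta/m}hz$. Then $Rh\to\infty$ and
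\[
|J_\theta(R\e^{\ii\theta})|=h\,\Bigl|\int_{-\delta/h}^{\delta/h}\e^{Rhf_h(z)}g(-\e^{-\ii\theta/m}hz)\,\dd z\Bigr|,
\qquad f_h(z)=z-az^{2m}\bigl(1+O(hz)\bigr).
\]
The holomorphic functions $f_h$ converge locally uniformly on $\C$ to $f_0(z)=z-az^{2m}$. By \eqref{E:Sector}, $\operatorname{Re}f_h(z)\le z-az^{2m}/2$ on the range of integration. On $\R$, the function $f_0$ has a unique maximiser $z_0$, with $f_0(z_0)>0$ and $f_0''(z_0)<0$. For small $h$, $f_h$ has a critical point $z_h\to z_0$.

In a small fixed neighbourhood of $z_0$, move the contour to the horizontal segment through $z_h$. On the rest of the contour, $\operatorname{Re}f_h\le f_0(z_0)-c_1$ for small $h$. By Laplace's method, the integral is asymptotic to
\[
g(0)\,\e^{Rhf_h(z_h)}\sqrt{2\pi/(Rh|f_0''(z_0)|)} .
\]
Hence $|J_\theta(R\e^{\ii\theta})|\to\infty$, and $\theta$ is not good. In both cases we contradict Step 3.
\end{proof}

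The next result shows that Cantelli's question lies on a borderline: there is no counterexample, even a measurable one, if $X$ has lighter tails than every Gaussian law.

\begin{proposition}\label{P:Tails}
Suppose that $\log\E[\e^{uX}]=o(u^2)$ as $u\to+\infty$. If $\varphi$ is Borel and $X+\varphi(X)Y\eqd X+cY$, then $\varphi(X)^2=c^2$ almost surely. Consequently, if $X$ has density proportional to $\e^{-|x|^\alpha}$, with $\alpha>0$, and if $c>0$, then this equation has a non-constant continuous solution if and only if $\alpha\le2$.
\end{proposition}

\begin{proof}
For large $u$ we have $\E[\e^{uX+u^2(\varphi(X)^2-c^2)/2}]=\E[\e^{uX}]=\e^{o(u^2)}$. This forces $\varphi(X)^2\le c^2$ almost surely. The same identity, for one large $u$, then forces equality. The assumption holds for $\alpha>2$, while for $\alpha\le2$ Theorem \ref{T:Main} applies with $\Sigma=c^2$.
\end{proof}

Nor can \eqref{E:H} be replaced by a lower bound on the law of $X$ alone.

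\begin{proposition}\label{P:Saw}
Let $X$ be standard normal, and let $\Sigma\in[1,1+2\pi)$ be defined by $X+\Sigma\in2\pi\mathbb Z$. Then \eqref{E:Question} has no continuous solution $\varphi$.
\end{proposition}

\begin{proof}
Integrate $\e^{(1+\ii)x}$ against the two laws in \eqref{E:Question}. This gives
\[
\E\bigl[\e^X\e^{\ii(X+\varphi(X)^2)}\bigr]=\E\bigl[\e^X\e^{\ii(X+\Sigma)}\bigr]=\E[\e^X],
\]
so $X+\varphi(X)^2\in2\pi\mathbb Z$ almost surely. If $\varphi$ is continuous, then $x+\varphi(x)^2$ is constant on $\R$, which is impossible for large $x$.
\end{proof}

\begin{remark}\label{R:Two}
A non-constant solution serves only one length of step. Let $X$ be standard normal and suppose that $X+\sqrt t\,\varphi(X)Y$ is Gaussian. Comparing its second and fourth moments gives
\[
2\operatorname{Cov}\bigl(X^2,\varphi(X)^2\bigr)+t\operatorname{Var}\bigl(\varphi(X)^2\bigr)=0 .
\]
If this holds for two values of $t>0$, then $\varphi(X)^2$ is almost surely constant.
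\end{remark}

\section{Examples}\label{S:Examples}

In the examples below, the volatility is frozen between consecutive dates and the marginals are matched at those dates. For Brownian motion, Remark \ref{R:Two} shows that they cannot also be matched in between. We write $Z$ for a one-dimensional Brownian motion.

\subsection{Brownian motion}

Fix $q>1$, and let $\varphi$ be given by Corollary \ref{C:Cantelli} with $c^2=q-1$.

\begin{proposition}
There is a continuous martingale $M$, with $M_0=0$, such that
\[
\dd M_t=c^{-1}\varphi\bigl(q^{-n/2}M_{q^n}\bigr)\,\dd Z_t,\qquad q^n\le t<q^{n+1},\ n\in\mathbb Z,
\]
and $M_{q^n}$ has law $N(0,q^n)$ for every $n$. It satisfies $(M_{qt})_{t\ge0}\eqd(\sqrt q\,M_t)_{t\ge0}$. The sequence $(M_{q^n})$ is a Markov martingale with Gaussian marginals and Gaussian transition functions, and it is not a Gaussian process.
\end{proposition}

\begin{proof}
Start the equation at time $q^{-k}$ from the law $N(0,q^{-k})$. The variables $V_n=q^{-n/2}M_{q^n}$ satisfy $\sqrt q\,V_{n+1}=V_n+\varphi(V_n)Y_{n+1}$, with independent standard normal $Y_n$. By Corollary \ref{C:Cantelli}, every $V_n$ is standard normal. The laws obtained for different $k$ are therefore consistent. They define a continuous martingale on $(0,\infty)$ with the stated scaling property. Since $\E[M_t^2]=t$, it tends to $0$ almost surely as $t\downarrow0$. The conditional variance of $V_{n+1}$ given $V_n$ is not constant, so the pair $(V_n,V_{n+1})$ is not Gaussian.
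\end{proof}

\subsection{The Black--Scholes model}

Fix $\sigma>0$, $S_0>0$ and dates $0=t_0<t_1<\cdots$ tending to infinity. Apply Corollary \ref{C:Chain} with $b(A)=-A/2$, $X_0=\log S_0$ and $\Sigma_n=\sigma^2(t_{n+1}-t_n)$. Condition \eqref{E:H} holds by Remark \ref{R:H}. Put $\sigma_n(x)=\varphi_n(\log x)/\sqrt{t_{n+1}-t_n}$, and let
\[
\dd S_t=\sigma_n(S_{t_n})S_t\,\dd Z_t,\qquad t_n\le t<t_{n+1}.
\]
For $n\ge1$, the function $\sigma_n$ is real-analytic, bounded and non-constant. The process $S$ is a martingale, and each $S_{t_n}$ has the same lognormal law as in the Black--Scholes model.

Thus, at time $0$, calls of all strikes and all maturities $t_n$ have Black--Scholes prices with volatility $\sigma$. At time $t_n$, calls of all strikes maturing at $t_{n+1}$ again have Black--Scholes prices, but now with the random volatility $\sigma_n(S_{t_n})$.

\subsection{Stochastic volatility with leverage}

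Let $\zeta_n,\zeta_n'$, $n\ge1$, be independent standard normal variables, and let $|\rho|<1$. Let $v_n$ be any Borel function of $(\zeta_1,\dots,\zeta_n)$ with values in a compact subset of $(0,\infty)$; in particular, $v_0$ is deterministic. No Markov property is required of $(v_n)$. Consider the log-price
\[
X_{n+1}=X_n-\tfrac12v_n+\sqrt{v_n}\,\bigl(\rho\,\zeta_{n+1}+\sqrt{1-\rho^2}\,\zeta'_{n+1}\bigr),\qquad X_0\in\R .
\]
For $n\ge1$, Remark \ref{R:H} applies with $G=\sqrt{v_0(1-\rho^2)}\,\zeta_1'$. By Corollary \ref{C:Chain}, there are entire functions $\varphi_n$ such that the local volatility model
\[
M_0=X_0,\qquad M_{n+1}=M_n-\tfrac12\varphi_n(M_n)^2+\varphi_n(M_n)Y_{n+1}
\]
satisfies $\E[(\e^{M_n}-K)^+]=\E[(\e^{X_n}-K)^+]$ for every date $n$ and every strike $K$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}

The first lemma is due to Jones \cite{Jon77}. We include a short proof.

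\begin{lemma}\label{L:Jones}
For each positive definite $A$ there is a locally integrable function $K_A$ on $\R\times\R^d$ such that $H_AK_A=\delta_{(0,0)}$ and $K_A(t,y)=0$ unless $0<t<1$. It is smooth in $(A,t,y)$ for $(t,y)\ne(0,0)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a function of Gevrey class $3/2$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $h(t)=\vartheta(t)(2\pi t)^{-1/2}$. On each compact subset of $(0,\infty)$ we have $|h^{(n)}|\le C^{n+1}(n!)^{3/2}$ for some $C$. Hence the series
\[
p(t,x)=\sum_{n\ge0}2^nh^{(n)}(t)\frac{x^{2n}}{(2n)!},\qquad t>0,\ x\in\R,
\]
converges locally uniformly, together with all its derivatives. It solves $\partial_tp=\frac12\partial_x^2p$ and vanishes for $t\ge1$. For $t<1/2$ it is the Taylor series in $x$ of the heat kernel.

Let $K(t,y)=\prod_{i=1}^dp(t,y_i)$ for $t>0$, and $K=0$ for $t\le0$. Then $K$ solves the heat equation for $t>0$ and agrees with the usual fundamental solution for $t<1/2$. It remains to set
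\[
K_A(t,y)=(\det A)^{-1/2}K\bigl(t,A^{-1/2}(y-tb(A))\bigr).\qedhere
\]
\end{proof}

The second lemma is a form of the classical density of functions among Young measures.

\begin{lemma}\label{L:Graph}
Let $O\subset\Sym$ be bounded, open and star-shaped about a point $A_*$. Let $\nu'$ be a finite measure on $B_{k+1}\times O$ whose first marginal $\mu'$ has no atoms. Suppose that its restriction to $B_k\times O$ is carried by the graph of a continuous map $\Phi:B_k\to O$. Then there are continuous maps $\Psi_n:B_{k+1}\to O$, equal to $\Phi$ on $B_k$, such that the images of $\mu'$ under $x\mapsto(x,\Psi_n(x))$ converge weakly to $\nu'$.
\end{lemma}

\begin{proof}
Extend $\Phi$ to $B_{k+1}$ by composing it with the projection onto $B_k$. Partition $B_{k+1}\setminus B_k$ into finitely many Borel sets $C_i$, and $O$ into finitely many non-empty Borel sets $D_j$, all of diameter at most $1/n$. Choose $A_j\in D_j$. As $\mu'$ has no atoms, $C_i$ can be split into Borel sets $C_{ij}$ with $\mu'(C_{ij})=\nu'(C_i\times D_j)$. Choose compact sets $C'_{ij}\subset C_{ij}$ with $\sum_{i,j}\mu'(C_{ij}\setminus C'_{ij})\le1/n$.

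The compact sets $B_k$ and $C'_{ij}$ are pairwise disjoint. So there are continuous functions $\chi_0,\chi_{ij}$ with values in $[0,1]$ and disjoint supports, equal to $1$ on $B_k$ and on $C'_{ij}$ respectively. Put
\[
\Psi_n=A_*+\chi_0(\Phi-A_*)+\sum_{i,j}\chi_{ij}(A_j-A_*).
\]
This map takes values in $O$, since $O$ is star-shaped. It equals $\Phi$ on $B_k$ and $A_j$ on $C'_{ij}$. For every bounded Lipschitz function $f$, it follows that
\[
\int f(x,\Psi_n(x))\,\mu'(\dd x)-\int f\,\dd\nu'=O(1/n).\qedhere
\]
\end{proof}

\end{document}
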